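\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\SetKwFunction{Enumerate}{Enumerate}
\SetKwFunction{Visit}{Visit}
\SetKwFunction{Main}{Main}
\SetKwProg{myproc}{Procedure}{}{}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of constant delay Gray code enumeration\\ of ideals and antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brenner and Fink that the ideals of a poset, and likewise its antichains, can be enumerated in Gray code order with constant delay.
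The algorithm is the recursion of the binary reflected Gray code, applied to a breadth-first labeling of the poset.
Its analysis rests on the observation that greedily removing chains lists all incomparable pairs in linear time.
The proof also gives a stronger result: consecutive sets differ in at most two elements instead of three, and the loopless algorithm needs only quadratic space and initialization time.
\end{abstract}

\section{Introduction}

\subsection{Combinatorial enumeration}

An \emph{enumeration algorithm} visits every member of an implicitly given family once.
The families considered here consist of subsets of a ground set, and the algorithm keeps the current subset in a data structure that it modifies between visits.
After an initialization phase, the largest time spent between two visits is the \emph{(worst-case) delay}, and the average time per visit is the \emph{amortized delay}.
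An algorithm of constant worst-case delay is \emph{loopless}.

A loopless algorithm can change only a bounded number of elements per visit.
A listing is a \emph{$k$-Gray code} if the symmetric difference $X\sd Y$ of any two consecutive sets has at most $k$ elements.
It is \emph{cyclic} if this also holds for the last and the first set.
The basic example is the binary reflected Gray code~\cite{Gray}, which first lists the subsets avoiding a fixed element and then, in reverse order, those containing it.
M\"utze's survey~\cite{Mutze} describes many others.

\subsection{Enumeration algorithms for posets}

Let $(P,\preceq)$ be a poset on $n\ge1$ elements, and let $q$ be the number of its incomparable pairs.
An \emph{ideal} is a set $I\subseteq P$ such that $u\prec v\in I$ implies $u\in I$.
The elements of a \emph{chain} are pairwise comparable, and those of an \emph{antichain} are pairwise incomparable.
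Subsets of $P$ carry the induced order.
As in~\cite{BF}, the input is the $n\times n$ matrix of the relation $\prec$.
We count instructions of a random access machine.

Steiner~\cite{Steiner} enumerated ideals with amortized delay $\cO(n)$, and Squire~\cite{Squire} reduced this to $\cO(\log n)$.
Pruesse and Ruskey~\cite{PR} showed that the ideals of every poset have a $2$-Gray code, and raised the question of generating ideals in constant time each.
Further Gray code algorithms appear in~\cite{HMNS,Abdo}, and constant time per ideal was reached for forest posets~\cite{KR} and interval orders~\cite{HNS}.

Brenner and Fink~\cite{BF} settled the general case.
They enumerate the ideals with constant amortized delay, using $\cO(n^2)$ space and initialization time, and reach the $k$-th ideal in time $\cO(k+n(n+q))$.
They refine this to a loopless algorithm for a $3$-Gray code with $\cO(n(n+q))$ space and initialization time, and prove the same results for antichains.
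They leave open whether a $2$-Gray code of the ideals can be computed with constant amortized delay, and whether the antichains have a $2$-Gray code at all.
More recently, Cardinal, Herkenrath, M\"utze and Verciani~\cite{CHMV} gave a simple algorithm that lists ideals and antichains along edges of the associated polytopes, with amortized delay $\cO(n)$.

\subsection{Our results}

We give a self-contained proof of the theorems of Brenner and Fink on ideals and antichains, which also answers these two questions.
It uses Algorithm~\ref{alg:main}.
The elements of $P$ are labeled $1,\dots,n$ along a linear extension, and the symbols $<$ and $\min$, as well as the words \emph{sorted}, \emph{first} and \emph{second}, refer to the labels.
For $u\in Q\subseteq P$, we write
\[
Q_u=\{v\in Q : v>u \text{ and $v$ is incomparable with $u$}\}.
\]

\begin{algorithm}[ht]
\caption{Enumeration of all ideals. For antichains, exchange $Q^0$ and $Q^1$ in Line~\ref{line:split}.}
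\label{alg:main}
\myproc{\Enumerate{sorted list $Q$, direction $b\in\{0,1\}$}}{
  \If{$Q\neq\emptyset$}{
    $x\gets\min Q$\;
    $Q^0\gets Q_x$, \ $Q^1\gets Q\setminus\{x\}$\label{line:split}\;
    \Enumerate{$Q^{b}$, $0$}\;
    \leIf{$Q$ has a second element $z$ and $x\prec z$}{$F\gets\{x,z\}$}{$F\gets\{x\}$}
    $X\gets X\sd F$, \ \Visit{$X$}\;
    \Enumerate{$Q^{1-b}$, $1$}\;
  }
}
\myproc{\Main{poset $P$}}{
  Label $P$ by topological sorting with a queue (Lemma~\ref{lem:label})\;
  $X\gets\emptyset$, \ \Visit{$X$}\;
  \Enumerate{$P$, $0$}\;
}
\end{algorithm}

\paragraph{Recursive structure.}
Following the branch $Q\setminus\{x\}$ to its end, a call on $Q$ makes $|Q|$ visits and one recursive call on each set $Q_u$ with $u\in Q$.
We show that all these sets can be computed in time $\cO(|Q|+\sum_u|Q_u|)$.
As the call on $Q_u$ in turn makes $|Q_u|$ visits of its own, constant amortized delay follows at once.

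In~\cite{BF}, the recursion splits along a longest chain, at a cost that is also bounded by the number of elements and incomparable pairs.
There, however, only the pairs meeting the chain reappear as elements of subproblems.
Paying for the other pairs leads to a potential that counts antichains of size up to three, and to an estimate based on antichain decompositions and Jensen's inequality.
In our recursion, \emph{every} incomparable pair $u<v$ reappears, as the element $v$ of $Q_u$, so this part of the argument is not needed.

\paragraph{Gray code listings.}
All our recursive listings run between $\emptyset$ and $\{\min Q\}$.
Hence there is a single transition to check, in place of the case distinction over start and end ideals in~\cite{BF}.
The same check covers ideals and antichains.

\paragraph{Ideas from earlier work.}
Charging comparisons to incomparable pairs, and locating an element relative to a chain by walking from an incomparable chain element, are ideas of Brenner and Fink.
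We apply them to all chains of the familiar first-fit chain partition.
The passage to worst-case delay is Uno's buffering technique~\cite{Uno03}, used as in~\cite{BF}; we include its proof.
Branching on one element is standard for ideals and for independent sets (see~\cite{Squire,KWAU,CHMV}), and so is charging a call to its children and grandchildren (see~\cite{Uno15} on amortization in recursion trees).
The existence of a $2$-Gray code for ideals is due to Pruesse and Ruskey~\cite{PR}, and we do not claim that our order differs in substance from theirs.
Sublists of the reflected Gray code give $2$-Gray codes for many other families~\cite{SWW}.

\medskip
Our results are the following.

\begin{theorem}\label{thm:ideals}
Algorithm~\ref{alg:main} lists the ideals of an $n$-element poset as a cyclic $2$-Gray code.
It has constant amortized delay, uses $\cO(n^2)$ space and initialization time, and visits the first $k$ ideals in time $\cO(k+n^2)$.
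The same listing can be produced by a loopless algorithm within the same bounds.
\end{theorem}

\begin{theorem}\label{thm:antichains}
With $Q^0$ and $Q^1$ exchanged in Line~\ref{line:split}, Theorem~\ref{thm:ideals} holds for antichains in place of ideals.
\end{theorem}

Section~\ref{sec:delay} explains how to pass from amortized to worst-case delay.
Theorems~\ref{thm:ideals} and~\ref{thm:antichains} are proved in Sections~\ref{sec:ideals} and~\ref{sec:antichains}, respectively.

\section{Delay analysis for recursive algorithms}\label{sec:delay}

\subsection{Recursive algorithms and visiting times}

Let $\alg$ be a recursive algorithm that accesses a set $X$ only through \emph{flips}.
A flip replaces $X$ by $X\sd F$, where $|F|\le2$, and visits the result.
We count it as one instruction: it takes constant time if $X$ is stored as a characteristic vector, or as an unsorted array together with the position of each element.

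The \emph{iteration} of a call consists of the instructions it executes outside its recursive calls.
We assume that there are known positive integers $\mu$ and $\Delta$ with the following properties.
\begin{itemize}
\item[(A)] Every call, taken together with its descendants, executes at most $\mu$ times as many instructions as flips.
\item[(B)] The iterations on any path from the root to a leaf of the recursion tree have at most $\Delta$ instructions in total.
\end{itemize}

\begin{lemma}\label{lem:stretch}
Any stretch of consecutive instructions of $\alg$ that contains $k$ flips has length at most $\mu k+2\Delta$.
\end{lemma}

\begin{proof}
The calls that are on the stack at the first or at the last instruction of the stretch lie on two paths from the root.
By (B), their iterations contribute at most $2\Delta$ instructions.
Every other instruction of the stretch belongs to a call that begins and ends within the stretch.
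The outermost such calls are disjoint in time, so by (A) they contribute at most $\mu k$ instructions.
\end{proof}

\subsection{Worst-case delay}

\begin{lemma}\label{lem:loopless}
The visits of $\alg$ can be made in the same order with worst-case delay $\cO(\mu)$, using $\cO(\Delta)$ additional space and $\cO(\mu\Delta)$ additional initialization time.
\end{lemma}

\begin{proof}
We simulate $\alg$, writing each flip to a buffer instead of applying it.
Divide the execution into phases, where a phase ends with its $\Delta$-th flip or when $\alg$ terminates.
By Lemma~\ref{lem:stretch}, a phase has at most $(\mu+2)\Delta$ instructions.

The first phase is simulated during the initialization.
Then, for $i=1,2,\dots$, we apply the buffered flips of phase $i$ one at a time, and after each of them we simulate the next $\mu+2$ instructions of phase $i+1$, or as many as remain.
If phase $i+1$ exists, then phase $i$ has exactly $\Delta$ flips, so phase $i+1$ is complete by the time it is needed.
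Two buffers of size $\Delta$ suffice.
\end{proof}

\section{Constant delay enumeration of poset ideals}\label{sec:ideals}

We first fix the labeling.
We then verify (A) and (B) for Algorithm~\ref{alg:main}, and finally show that it produces a Gray code.

\subsection{Preliminaries}

Given a labeling of $P$ by $1,\dots,n$, let $p(v)=\max\{u:u\prec v\}$, with $p(v)=0$ if $v$ is minimal.

\begin{lemma}\label{lem:label}
In time $\cO(n^2)$, we can label $P$ such that $u\prec v$ implies $u<v$, and $p(1)\le\dots\le p(n)$.
\end{lemma}

\begin{proof}
We use topological sorting~\cite{Kahn} with a first-in first-out queue, which initially holds the minimal elements.
In round $i$, we remove the front element, label it $i$, and append every element whose last unlabeled predecessor it was.
With a counter of unlabeled predecessors for each element, a round takes time $\cO(n)$.
Every element is labeled after its predecessors.
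Moreover, $v$ enters the queue in round $p(v)$, and the elements are labeled in the order in which they enter.
\end{proof}

We fix this labeling from now on.
Call $Q\subseteq P$ \emph{closed} if $u\prec v\in Q$ and $u>\min Q$ imply $u\in Q$.
In particular, $P$ and $\emptyset$ are closed.

\begin{lemma}\label{lem:closed}
Let $Q\ne\emptyset$ be closed and let $x=\min Q$.
\begin{enumerate}
\item The sets $Q\setminus\{x\}$ and $Q_x$ are closed.
\item Suppose that $Q$ has a second element $z$. If $x\prec z$, then $Q_x=\emptyset$. Otherwise $\min Q_x=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $Q\setminus\{x\}$ is closed.
For $Q_x$, we have the stronger property
\begin{equation}\label{eq:closed}
u\prec v\in Q_x \text{ and } u>x \quad\Longrightarrow\quad u\in Q_x.
\end{equation}
Indeed, $u\in Q$ because $Q$ is closed, and $x\prec u$ would give $x\prec v$.

If $x\not\prec z$, then $z\in Q_x$, and so $\min Q_x=z$.
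Now let $x\prec z$, and suppose that $y=\min Q_x$ exists.
Then $y>z$, so $p(y)\ge p(z)\ge x$.
Since $x\not\prec y$, we even have $p(y)>x$.
By~\eqref{eq:closed}, $p(y)\in Q_x$, contrary to the choice of $y$.
\end{proof}

\subsection{Constant amortized time algorithm}\label{sec:time}

The only step of an iteration that needs more than constant time is obtaining $Q_x$.
All arguments of calls are stored as sorted linked lists.
The \emph{table} of such a list $R$ consists of the sorted lists $R_u$ for all $u\in R$, each attached to the cell of $u$ in $R$.
Its size
\[
s(R)=|R|+\sum_{u\in R}|R_u|
\]
is the number of elements plus the number of incomparable pairs of $R$.
The following lemma is the key step.

\begin{lemma}\label{lem:table}
There is a constant $c\in\mathbb{N}$ such that the table of any non-empty sorted list $R\subseteq P$ can be computed with at most $c\,s(R)$ instructions.
\end{lemma}

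\begin{proof}
Let $W$ be a copy of $R$.
We repeat the following round until $W$ is empty.

Scan $W$ in sorted order and build a chain $C$ greedily: take the first element, and then take each element that lies above the current top of $C$.
If an element $u$ is rejected, record the current top $t_u$.
As $t_u<u$ and $t_u\not\prec u$, the elements $t_u$ and $u$ are incomparable.

Once $C$ is complete, consider a rejected element $u$.
The elements of $C$ below $u$ form an initial segment of $C$, and those above $u$ form a final segment.
Hence the elements incomparable with $u$ form an interval of $C$ that contains $t_u$.
We report the corresponding pairs by walking from $t_u$ in both directions, each time stopping at the first element comparable with $u$ or at the end of $C$.
After doing so for all rejected elements, we delete $C$ from $W$.

Every rejected element yields at least one pair, so the time for a round is linear in $|C|$ plus the number of pairs it reports.
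Every element is deleted once, and every incomparable pair is reported once, namely in the first round that deletes one of its elements.
Thus all rounds together take time $\cO(s(R))$.

To obtain sorted lists, put each reported pair $u<v$ in a bucket attached to $v$.
Then go through $v\in R$ in sorted order, and append $v$ to $R_u$ for every pair $u<v$ in its bucket.
\end{proof}

\paragraph{Implementation.}
If $Q$ is a suffix of $R$, then $Q_u=R_u$ for all $u\in Q$, so one table serves all suffixes of $R$.
To keep every iteration short, we let the calls on these suffixes share the work of computing it.
The procedure of Lemma~\ref{lem:table} has only constantly many variables besides its lists, so it can be suspended and resumed in constant time.

A call on $Q$ receives $Q$ as a suffix of a list $R$, together with a possibly unfinished computation of the table of $R$.
It obtains $Q_x$ as follows.
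\begin{quote}
Advance the computation by $cn$ instructions, or until it finishes.
If the table is now complete, take the list $Q_x=R_x$ from it.
Otherwise, build $Q_x$ as a new list by scanning $Q$.
\end{quote}
The call on $Q\setminus\{x\}$ inherits $R$ and the computation.
The call on $Q_x$, like the root call, starts a new computation with its own argument as $R$.
Calls on the empty set return at once, and we count them as part of the calling iteration.

\paragraph{Complexity analysis.}
We now check the two properties from Section~\ref{sec:delay}.

\begin{lemma}\label{lem:A}
The procedure \textup{\texttt{Enumerate}} satisfies \textup{(A)} with $\mu=\cO(1)$.
\end{lemma}

\begin{proof}
When a call on $Q\neq\emptyset$ begins, its table computation has at most $c\,s(Q)$ instructions left.
For a new computation, this is Lemma~\ref{lem:table}.
It passes from $Q$ to $Q\setminus\{x\}$ because $s(Q)-s(Q\setminus\{x\})=1+|Q_x|\le n$.

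Starting from a call on $Q$, follow the branch that deletes the first element.
This gives $|Q|$ iterations, one for each non-empty suffix of $Q$.
Together they execute at most $c\,s(Q)$ instructions of the table computation.
A scan takes time $\cO(n)$, and occurs only in an iteration that has just executed $cn$ of these instructions.
All other steps take constant time per iteration.
Hence these iterations have at most $d\,s(Q)$ instructions in total, for an absolute constant $d\in\mathbb{N}$.

These iterations make $|Q|$ flips, and their remaining recursive calls are on the sets $Q_u$ with $u\in Q$.
So the number $N(Q)$ of flips made by the call on $Q$ and its descendants satisfies
\[
N(Q)=|Q|+\sum_{u\in Q}N(Q_u).
\]
We claim that the call and its descendants execute at most $d\,(2N(Q)-|Q|)$ instructions.
For $Q=\emptyset$, this holds by our convention.
Otherwise, by induction on $|Q|$, the number of instructions is at most
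\[
d\Bigl(|Q|+\sum_{u\in Q}|Q_u|\Bigr)+d\sum_{u\in Q}\bigl(2N(Q_u)-|Q_u|\bigr)=d\,\bigl(2N(Q)-|Q|\bigr).
\]
Thus (A) holds with $\mu=2d$.
\end{proof}

\begin{lemma}\label{lem:B}
The procedure \textup{\texttt{Enumerate}} satisfies \textup{(B)} with $\Delta=\cO(n^2)$, and it uses $\cO(n^2)$ space.
\end{lemma}

\begin{proof}
Every iteration has $\cO(n)$ instructions.
The argument shrinks with each call, so a path from the root contains at most $n$ iterations.
This gives (B).

An iteration allocates $\cO(n)$ words, all before its recursive calls.
We keep them on a stack and release them when its call returns, which gives the space bound.
These words are not needed afterwards.
Indeed, they could be shared with an ancestor only as part of an inherited table.
But if the iteration advanced that table, then the ancestors sharing it found it incomplete, built their lists by scanning, and do not consult it again.
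\end{proof}

\begin{remark}
Sharing the table computation serves only to obtain the quadratic bounds.
If each table is computed at once, no scans occur, and the space and $\Delta$ are $\cO(n(n+q))$.
This already matches the loopless algorithm of~\cite{BF}.
\end{remark}

\subsection{Gray code enumeration of poset ideals}\label{sec:gray}

Let $Q\neq\emptyset$ and $x=\min Q$, and put $Q^0=Q_x$ and $Q^1=Q\setminus\{x\}$ as in Line~\ref{line:split}.
The element $x$ is minimal in the poset $Q$, and $Q_x$ is the ideal of $Q$ consisting of all $v\not\succeq x$.
Therefore:
\begin{itemize}
\item[$(*)$] The ideals of $Q$ avoiding $x$ are the ideals of $Q^0$. Those containing $x$ are the sets $\{x\}\cup Y$, where $Y$ is an ideal of $Q^1$.
\end{itemize}
Let $L(\emptyset)$ be the list whose only entry is $\emptyset$.
For $Q\ne\emptyset$, let $L(Q)$ be the list $L(Q^0)$, followed by the reverse of $L(Q^1)$ with $x$ added to every entry.
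By $(*)$ and induction, $L(Q)$ contains every ideal of $Q$ exactly once.
The \emph{flip sequence} of a list is the sequence of symmetric differences of its consecutive entries.

\begin{lemma}\label{lem:gray}
Let $Q$ be closed.
Then $L(Q)$ is a cyclic $2$-Gray code that starts with $\emptyset$.
The call $\textup{\texttt{Enumerate}}(Q,0)$ performs its flip sequence, and $\textup{\texttt{Enumerate}}(Q,1)$ performs the reverse of this sequence.
\end{lemma}

\begin{proof}
Write $m(R)=\{\min R\}$ for $R\neq\emptyset$, and $m(\emptyset)=\emptyset$.
By the definition, every list $L(R)$ starts with $\emptyset$, and hence ends with $m(R)$.
So its last and first entry differ in at most one element.

For the other claims, we use induction on $|Q|$, the case $Q=\emptyset$ being trivial.
By Lemma~\ref{lem:closed}\,(1), the induction hypothesis applies to $Q^0$ and $Q^1$.
The two parts of $L(Q)$ meet in the entries $m(Q^0)$ and $\{x\}\cup m(Q^1)$, whose symmetric difference is
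\begin{equation}\label{eq:flip}
F=\{x\}\cup\bigl(m(Q^0)\sd m(Q^1)\bigr).
\end{equation}
If $Q=\{x\}$, then $F=\{x\}$.
Otherwise, let $z$ be the second element of $Q$, so that $m(Q\setminus\{x\})=\{z\}$.
By Lemma~\ref{lem:closed}\,(2), we have $F=\{x,z\}$ if $x\prec z$, and $F=\{x\}$ otherwise.
Thus $|F|\le2$, and $F$ is the set chosen in Algorithm~\ref{alg:main}.

Let $\sigma_0$ and $\sigma_1$ be the flip sequences of $L(Q^0)$ and $L(Q^1)$, and let a bar denote reversal.
The flip sequence of $L(Q)$ is $\sigma_0,F,\overline{\sigma_1}$, and its reverse is $\sigma_1,F,\overline{\sigma_0}$.
By induction, these are the flips performed for $b=0$ and $b=1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Algorithm~\ref{alg:main} starts from $X=\emptyset$, so by Lemma~\ref{lem:gray} it visits the cyclic $2$-Gray code $L(P)$.
The initialization takes time $\cO(n^2)$ by Lemma~\ref{lem:label}.
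Lemma~\ref{lem:A} gives constant amortized delay, and Lemma~\ref{lem:B} gives the space bound.
As $\mu=\cO(1)$ and $\Delta=\cO(n^2)$, the bound for the first $k$ ideals follows from Lemma~\ref{lem:stretch}, and the loopless algorithm from Lemma~\ref{lem:loopless}.
\end{proof}

\section{Constant delay enumeration of antichains}\label{sec:antichains}

Antichains have the same two subproblems as ideals, with their roles exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:antichains}]
Let $x=\min Q$.
The antichains of $Q$ avoiding $x$ are the antichains of $Q\setminus\{x\}$, and those containing $x$ are obtained by adding $x$ to an antichain of $Q_x$.
Thus $(*)$ holds for antichains with $Q^0=Q\setminus\{x\}$ and $Q^1=Q_x$, and the corresponding list $L(Q)$ contains every antichain of $Q$ exactly once.
Since~\eqref{eq:flip} is symmetric in $Q^0$ and $Q^1$, Lemma~\ref{lem:gray} holds with the same proof.
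Section~\ref{sec:time} does not use the order of the two recursive calls, so the time and space bounds follow as for Theorem~\ref{thm:ideals}.
\end{proof}

\begin{example}
Let $P=\{1,2,3,4\}$ with $1\prec3$, $2\prec3$ and $2\prec4$.
The two versions of Algorithm~\ref{alg:main} produce
\begin{align*}
\text{ideals:}&\quad \emptyset,\ 24,\ 2,\ 12,\ 124,\ 1234,\ 123,\ 1;\\
\text{antichains:}&\quad \emptyset,\ 4,\ 34,\ 3,\ 2,\ 12,\ 14,\ 1.
\end{align*}
\end{example}

\begin{thebibliography}{KWAU19}

\bibitem[Abd09]{Abdo}
M.~Abdo, \emph{Efficient generation of the ideals of a poset in Gray code order}, Inform. Process. Lett. \textbf{109} (2009), 687--689.

\bibitem[BF26]{BF}
S.~Brenner and J.~Fink, \emph{Constant delay Gray code enumeration of ideals and antichains in posets}, arXiv:2603.28118, 2026.

\bibitem[CHMV26]{CHMV}
J.~Cardinal, P.~Herkenrath, T.~M\"utze, and F.~Verciani, \emph{A simple algorithm for computing Hamilton paths on independent set polytopes}, arXiv:2609.07304, 2026.

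\bibitem[Gra53]{Gray}
F.~Gray, \emph{Pulse code communication}, U.S. Patent 2,632,058, 1953.

\bibitem[HMNS01]{HMNS}
M.~Habib, R.~Medina, L.~Nourine, and G.~Steiner, \emph{Efficient algorithms on distributive lattices}, Discrete Appl. Math. \textbf{110} (2001), 169--187.

\bibitem[HNS97]{HNS}
M.~Habib, L.~Nourine, and G.~Steiner, \emph{Gray codes for the ideals of interval orders}, J. Algorithms \textbf{25} (1997), 52--66.

\bibitem[Kah62]{Kahn}
A.~B. Kahn, \emph{Topological sorting of large networks}, Comm. ACM \textbf{5} (1962), 558--562.

\bibitem[KR93]{KR}
Y.~Koda and F.~Ruskey, \emph{A Gray code for the ideals of a forest poset}, J. Algorithms \textbf{15} (1993), 324--340.

\bibitem[KWAU19]{KWAU}
K.~Kurita, K.~Wasa, H.~Arimura, and T.~Uno, \emph{Constant amortized time enumeration of independent sets for graphs with bounded clique number}, arXiv:1906.09680, 2019.

\bibitem[M\"ut23]{Mutze}
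T.~M\"utze, \emph{Combinatorial Gray codes---an updated survey}, Electron. J. Combin., Dynamic Survey DS26, 2023.

\bibitem[PR93]{PR}
G.~Pruesse and F.~Ruskey, \emph{Gray codes from antimatroids}, Order \textbf{10} (1993), 239--252.

\bibitem[Squ95]{Squire}
M.~B. Squire, \emph{Enumerating the ideals of a poset}, manuscript, North Carolina State University, 1995.

\bibitem[Ste86]{Steiner}
G.~Steiner, \emph{An algorithm to generate the ideals of a partial order}, Oper. Res. Lett. \textbf{5} (1986), 317--320.

\bibitem[SWW21]{SWW}
J.~Sawada, A.~Williams, and D.~Wong, \emph{Inside the binary reflected Gray code: flip-swap languages in 2-Gray code order}, arXiv:2105.03556, 2021.

\bibitem[Uno03]{Uno03}
T.~Uno, \emph{Two general methods to reduce delay and change of enumeration algorithms}, technical report, National Institute of Informatics, 2003.

\bibitem[Uno15]{Uno15}
T.~Uno, \emph{Constant time enumeration by amortization}, Algorithms and Data Structures (WADS 2015), Lecture Notes in Comput. Sci. 9214, Springer, 2015, pp.~593--605.

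\end{thebibliography}

\end{document}
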